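# Segment Representations of Planar Graphs Need Linearly Many Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalopin and Gonçalves proved Scheinerman's conjecture that every planar graph is the intersection graph of line segments in the plane. We ask whether this remains true if the segments must have unit length, or one of a few lengths.

The answer is no. The icosahedron is not an intersection graph of unit segments, and neither is any other 5-connected triangulation. Moreover, some $n$-vertex planar graphs of maximum degree 6 need more than $n/24$ different lengths, which is optimal up to the constant factor. The proof is topological, and it also applies to the diameters of arbitrary convex sets and to the lengths of L-shapes. For prescribed lengths, we show that recognizing stick graphs with both vertex orders given is W[1]-hard in the number of isolated vertices. This answers a question of Rzążewski.

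## 1 Introduction

A *representation* of a graph $G$ assigns a set $C_v\subseteq\mathbb R^2$ to each vertex $v$ such that distinct vertices are adjacent exactly if their sets meet. We speak of a *segment representation* if all sets are closed line segments, and of a *convex representation* if all sets are compact and convex. We make no assumption of general position: segments may touch or overlap, and many may pass through one point.

Scheinerman [15] conjectured that every planar graph has a segment representation. Chalopin and Gonçalves [4] proved this. Gonçalves, Isenmann, and Pennarun [9] gave a second proof, in which they represent every planar graph by L-shapes. It is natural to ask how uniform the segments can be made. For *directions*, this question has a long history. Two directions suffice for bipartite planar graphs [10], and Gonçalves [8] refuted West's conjecture that four suffice in general. Biedl [1] studied the *resolution* of such representations.

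This paper is about *lengths*. Cabello and Jejčič [3] showed that, for every $k$, segments of $k+1$ lengths represent more graphs than segments of $k$ lengths, and they proposed a further study of size constraints. Recognizing *unit segment graphs*, the case $k=1$, is $\exists\mathbb R$-complete [11]. To our knowledge, it was not known whether some level of this hierarchy, or even its first level, contains all planar graphs. The packing arguments that restrict unit disk graphs do not apply here, since a small region has room for any number of disjoint unit segments.

**Definition 1.1.** The *length count* of a segment graph is the least number of different lengths in a segment representation of it.

Chaplick et al. [5] followed the proposal of Cabello and Jejčič for *stick graphs* [7]. Here the vertices of a bipartite graph $(A\cup B,E)$ are vertical segments (for $A$) and horizontal segments (for $B$). These *sticks* start at their *foot points* on a line of slope $-1$ and extend upwards or to the right. Recognizing stick graphs is NP-complete [14]. Chaplick et al. considered the following variant.

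**Definition 1.2** ($\mathsf{STICK}^{\mathsf{fix}}_{\mathsf{AB}}$). Given a bipartite graph $(A\cup B,E)$, a length for each vertex, and orders $\sigma_A$ of $A$ and $\sigma_B$ of $B$, decide whether there is a stick representation with these lengths whose foot points respect both orders from left to right.

They proved that this problem is NP-complete, but solvable in quadratic time if there are no isolated vertices. With $k$ isolated vertices, trying all their positions in the order takes $n^{k+O(1)}$ time. They left open the question, due to Rzążewski, of whether the problem is fixed-parameter tractable in $k$.

**Our Contribution.** We first prove a structural property of all convex representations of 5-connected triangulations: the sets of some face surround a triangle that traps every set disjoint from them (Section 2). A trapped segment is shorter than one of the three segments around it. Hence none of these graphs is a unit segment graph. By stringing icosahedra together, we then show that the largest length count of an $n$-vertex planar graph is $\Theta(n)$ (Section 3). Finally, we answer Rzążewski's question negatively (Section 4). We close with open problems (Section 5). Table 1 gives an overview.

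Trapping a segment in order to make it short is a natural idea that we do not claim as new; compare [3]. Our contribution is that a planar graph can force such a trap. The argument uses the deleted-product method, for which we refer to Matoušek [12].

| question | old | new |
|---|---|---|
| Is every planar graph a unit segment graph? | unknown | no [Cor. 2.4] |
| largest length count of a planar graph | at most $n$ [4] | more than $n/24$ [Thm. 3.1] |
| number of lengths of L-shapes needed | at most $n$ [9] | more than $n/24$ [Cor. 3.3] |
| $\mathsf{STICK}^{\mathsf{fix}}_{\mathsf{AB}}$ with $k$ isolated vertices | $n^{k+O(1)}$ time [5] | W[1]-hard [Thm. 4.1] |

*Table 1: Earlier and new results for graphs with $n$ vertices.*

## 2 Triangulations Force a Trap

Throughout this section, $G$ is a 5-connected planar triangulation. Its vertices, edges, and faces are the *simplices* of a simplicial complex $T$ that is homeomorphic to the sphere. Since $G$ has no separating cycle of length 3 or 4, the following hold.

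* **(P1)** Every clique of $G$ is a simplex of $T$.
* **(P2)** $G$ has no induced 4-cycle.

Two simplices are *remote* if they have no common vertex and no edge joins them. For a simplex $\sigma$, let $F(\sigma)$ be the subcomplex formed by all simplices remote from $\sigma$. This is the subcomplex induced by the vertices outside the closed neighborhood $N[\sigma]$.

In Section 2.1 we show that every map from $T$ to the plane identifies two points of remote simplices. In Section 2.2 we apply this to a map built from a representation.

### 2.1 A Coincidence Lemma

We call a space *acyclic* if it has the integral homology of a point. In particular, an acyclic space is nonempty and connected. We use four standard facts; see [2] for the first and [16] for the others.

* **(T1)** *Nerve theorem.* If a complex is the union of finitely many subcomplexes, and every nonempty collection of them has a nonempty contractible intersection, then the complex is contractible.
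* **(T2)** *Alexander duality.* The complement of a contractible subcomplex of the sphere is acyclic.
* **(T3)** *Vietoris–Begle theorem.* A continuous surjection between compact polyhedra whose fibers are acyclic polyhedra induces isomorphisms in integral cohomology.
* **(T4)** If $X$ is a compact polyhedron with $H^1(X;\mathbb Z)=0$, then every continuous map from $X$ to the unit circle has the form $e^{i\theta}$ for a continuous function $\theta\colon X\to\mathbb R$.

The first half of the next proof is a standard argument for complexes with properties (P1) and (P2).

**Lemma 2.1.** *For every simplex $\sigma$, the complex $F(\sigma)$ is acyclic.*

*Proof.* Let $M$ be the subcomplex induced by $N[\sigma]$. For $v\in\sigma$, let $S_v$ consist of all simplices $\tau$ such that $\tau\cup\{v\}$ is a simplex. Then $S_v\subseteq M$. We claim that these subcomplexes cover $M$.

Let $\tau$ be a simplex of $M$. For each $x\in\tau$, the set $A_x=N[x]\cap\sigma$ is nonempty, and it equals $\sigma$ if $x\in\sigma$. Suppose that there are $x,y\in\tau$ with $a\in A_x\setminus A_y$ and $b\in A_y\setminus A_x$. Then $x,y\notin\sigma$, and $xaby$ is an induced 4-cycle, contrary to (P2). So the sets $A_x$ form a chain under inclusion and have a common element $v$. Now $\tau\cup\{v\}$ is a clique, and (P1) gives $\tau\in S_v$. This proves the claim.

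Let $\rho\subseteq\sigma$ be nonempty. By (P1), the intersection of the $S_v$ with $v\in\rho$ consists of all $\tau$ such that $\tau\cup\rho$ is a simplex. This is a cone, with any vertex of $\rho$ as its apex. By (T1), $M$ is contractible, and by (T2), $T\setminus M$ is acyclic. Since $M$ and $F(\sigma)$ are induced by complementary vertex sets, $F(\sigma)$ is a deformation retract of $T\setminus M$. ∎

**Lemma 2.2.** *For every continuous map $\varphi\colon T\to\mathbb R^2$, there are remote simplices $\sigma$ and $\tau$ with $\varphi(\sigma)\cap\varphi(\tau)\neq\emptyset$.*

*Proof.* Let $X\subseteq T\times T$ be the union of the products $\sigma\times\tau$ over all pairs of remote closed simplices. This is a compact polyhedron, and it is invariant under exchanging the coordinates.

Project $X$ to the first coordinate. The fiber over a point $x$ is $F(\sigma)$, where $\sigma$ is the smallest simplex containing $x$. By Lemma 2.1, all fibers are acyclic. By (T3), $X$ has the cohomology of the sphere. Thus $X$ is connected and $H^1(X;\mathbb Z)=0$.

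Suppose that $\varphi(x)\ne\varphi(y)$ for all $(x,y)\in X$. Identify $\mathbb R^2$ with $\mathbb C$. By (T4), there is a continuous function $\theta\colon X\to\mathbb R$ with
$$e^{i\theta(x,y)}=\frac{\varphi(x)-\varphi(y)}{|\varphi(x)-\varphi(y)|}.$$
The difference $\theta(x,y)-\theta(y,x)$ is always an odd multiple of $\pi$. Since $X$ is connected, it is a nonzero constant. But it changes its sign when $x$ and $y$ are exchanged, a contradiction. ∎

For the icosahedron, Lemma 2.2 also follows directly from the Borsuk–Ulam theorem, because opposite faces are remote. This is the only case needed in Section 3.

### 2.2 The Trap

Let $(C_v)$ be a convex representation of $G$. For each edge $uv$, choose a point $p_{uv}\in C_u\cap C_v$. For each face $f=abc$, let $\Delta_f$ be the possibly degenerate triangle with corners $p_{ab},p_{bc},p_{ca}$. Any two of its corners lie in a common set $C_v$ with $v\in f$. By convexity,
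$$\partial\Delta_f\subseteq C_a\cup C_b\cup C_c
\qquad\text{and}\qquad
\operatorname{diam}\Delta_f\le\max_{v\in f}\operatorname{diam}C_v. \tag{1}$$

**Theorem 2.3.** *In every convex representation of a 5-connected triangulation, there is a face $f$ such that $C_v$ lies in the interior of $\Delta_f$ for every vertex $v\notin N[f]$. There is at least one such vertex.*

*Proof.* Choose a point $p_v\in C_v$ for every vertex $v$. Use the midpoints of the edges to cut each face of $T$ into three corner triangles and one central triangle. Define $\varphi\colon T\to\mathbb R^2$ by sending each vertex $v$ to $p_v$, sending the midpoint of each edge $uv$ to $p_{uv}$, and extending affinely to each small triangle. Then a corner triangle at $v$ is mapped into $C_v$, and the central triangle of $f$ is mapped onto $\Delta_f$.

For a simplex $\sigma$, put $U_\sigma=\bigcup_{v\in\sigma}C_v$, and put $\Delta_\sigma=\emptyset$ if $\sigma$ is not a face. Then $\varphi(\sigma)\subseteq U_\sigma\cup\Delta_\sigma$ and $\partial\Delta_\sigma\subseteq U_\sigma$. By Lemma 2.2, there are remote simplices $\sigma$ and $\tau$ such that $U_\sigma\cup\Delta_\sigma$ meets $U_\tau\cup\Delta_\tau$. Since they are remote, $U_\sigma\cap U_\tau=\emptyset$.

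We claim that $U_\tau$ meets $\Delta_\sigma$ or $U_\sigma$ meets $\Delta_\tau$. Otherwise, $\Delta_\sigma\cap\Delta_\tau$ is nonempty and avoids both $\partial\Delta_\sigma$ and $\partial\Delta_\tau$. It is then a nonempty subset of the plane that is both compact and open, which is impossible.

By symmetry, assume that $U_\tau$ meets $\Delta_\sigma$. Then $\sigma$ is a face, which we call $f$. Let $W$ be the union of the sets $C_v$ with $v\notin N[f]$. By Lemma 2.1, these vertices induce a nonempty connected graph, so $W$ is connected. The set $W$ contains $U_\tau$ and therefore meets $\Delta_f$. It avoids $U_f$ and therefore avoids $\partial\Delta_f$. Hence $W$ lies in the interior of $\Delta_f$. ∎

A compact set in the interior of $\Delta_f$ has a smaller diameter than $\Delta_f$. With (1), we obtain
$$C_w\subseteq\operatorname{int}\Delta_f
\quad\Longrightarrow\quad
\operatorname{diam}C_w<\max_{v\in f}\operatorname{diam}C_v. \tag{2}$$

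**Corollary 2.4.** *No 5-connected triangulation is an intersection graph of compact convex sets of equal diameter. In particular, the icosahedron is not a unit segment graph.*

The connectivity assumption cannot be lowered to 4. The octahedron is represented by three pairs of parallel unit segments, in three directions, whose midpoints are close together.

## 3 Linearly Many Lengths

We now force many nested traps. We cannot prescribe which face of an icosahedron forms the trap. However, when icosahedra are arranged in a row, each trap must contain the whole row on at least one side.

**Theorem 3.1.** *For every $n$, there is an $n$-vertex planar graph of maximum degree at most 6 such that, in each of its convex representations, the sets have more than $n/24$ different diameters. Consequently, the largest length count of an $n$-vertex planar graph is $\Theta(n)$.*

*Proof.* Let $t$ be a face of the icosahedron. The vertices outside $N[t]$ form the opposite face $\bar t$. The six vertices outside $t\cup\bar t$ induce a 6-cycle. Hence every face contains a vertex of $t\cup\bar t$.

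Let $m=\lfloor n/12\rfloor$, and assume $m\ge1$, since otherwise the claim is trivial. Take disjoint icosahedra $I_1,\dots,I_m$, and fix opposite faces $t_i$ and $\bar t_i$ in each $I_i$. For $i<m$, join $\bar t_i$ to $t_{i+1}$ by three disjoint edges. Add isolated vertices to reach $n$ vertices. The resulting graph has maximum degree at most 6. It is planar, since we can draw $I_{i+1}$, with outer face $t_{i+1}$, inside the face $\bar t_i$.

Consider a convex representation of this graph. For each $i$, apply Theorem 2.3 to the induced subgraph $I_i$. We obtain a face $f_i$ of $I_i$ such that the sets of the opposite face $\bar f_i$ lie in the interior of $\Delta_{f_i}$. Put
$$d_i=\max_{v\in f_i}\operatorname{diam}C_v .$$
Choose a vertex $v_i$ of $\bar f_i$ that belongs to $t_i\cup\bar t_i$. Call $i$ *forward* if $v_i\in\bar t_i$, and *backward* if $v_i\in t_i$.

Let $i$ be forward. Since $v_i\notin N[f_i]$ and $\bar t_i$ is a clique containing $v_i$, the faces $f_i$ and $\bar t_i$ are disjoint. Only the vertices of $\bar t_i$ connect $I_i$ to later icosahedra. Thus the set
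$$Z=\{v_i\}\cup V(I_{i+1})\cup\dots\cup V(I_m)$$
is disjoint from $N[f_i]$. Moreover, $Z$ induces a connected graph. So $\bigcup_{w\in Z}C_w$ is connected, avoids $\partial\Delta_{f_i}$, and meets the interior of $\Delta_{f_i}$. It therefore lies in this interior. By (2),
$$\operatorname{diam}C_{v_i}<d_i\qquad\text{and}\qquad d_j<d_i\ \text{ for all }j>i.$$
If $i$ is backward, the same holds with $j<i$ in place of $j>i$.

At least $m/2$ indices have the same type. By symmetry, let these be forward indices $i_1<\dots<i_r$. Then
$$d_{i_1}>d_{i_2}>\dots>d_{i_r}>\operatorname{diam}C_{v_{i_r}} .$$
So there are at least $m/2+1>n/24$ different diameters.

For the last statement, note that every planar graph has a segment representation [4], and any such representation uses at most $n$ lengths. ∎

The proofs of Corollary 2.4 and Theorem 3.1 work for diameters in any norm on the plane. The obstruction is also typical for planar graphs.

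**Corollary 3.2.** *For every fixed $k$, only an exponentially small fraction of the labeled planar graphs on $n$ vertices have length count at most $k$.*

*Proof.* For $n=24k$, the graph constructed in Theorem 3.1 is connected and has length count greater than $k$. McDiarmid, Steger, and Welsh [13] showed that, for every fixed connected planar graph $H$, a uniformly random labeled planar graph on $n$ vertices contains an induced copy of $H$ with probability $1-e^{-\Omega(n)}$. Passing to an induced subgraph does not increase the length count. ∎

Convexity can be replaced by monotonicity. An *x-monotone curve* is the graph of a continuous function on a compact interval, and its *width* is the length of that interval. An *L-shape* consists of a vertical and a horizontal segment that share their lower and left endpoint, respectively.

**Corollary 3.3.** *Every representation of the graphs of Theorem 3.1 by x-monotone curves uses more than $n/24$ different widths. Every representation by L-shapes uses more than $n/24$ different total lengths.*

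*Proof.* Choose the points $p_v$ and $p_{uv}$ as before. For a face $f=abc$, name the vertices such that the x-coordinate of $p_{bc}$ lies between those of $p_{ab}$ and $p_{ac}$. The arc of $C_a$ from $p_{ab}$ to $p_{ac}$ is x-monotone. So is the curve that follows $C_b$ from $p_{ab}$ to $p_{bc}$ and then $C_c$ to $p_{ac}$.

Redefine $\Delta_f$ as the set of points that lie vertically between these two curves, including the curves themselves. This set is compact and contractible, and its boundary lies in $C_a\cup C_b\cup C_c$. Every compact set in its interior has a smaller width than $C_a$.

In the proof of Theorem 2.3, map each edge of a corner triangle at $v$ to the arc of $C_v$ between the images of its ends. Since $C_v$ and $\Delta_f$ are contractible, this map extends to the corner triangles inside the sets $C_v$ and to the central triangles inside the sets $\Delta_f$. The remaining parts of the proofs of Theorems 2.3 and 3.1 apply unchanged, with width in place of diameter.

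After a rotation by $45^\circ$, all L-shapes are x-monotone, and the width of each is its total length divided by $\sqrt2$. ∎

## 4 Sticks of Prescribed Lengths

We now turn to Rzążewski's question. Let $x(s)$ be the x-coordinate of the foot point of a stick $s$, and let $|s|$ be its length. A horizontal stick $h$ and a vertical stick $a$ intersect if and only if
$$0\le x(a)-x(h)\le\min\{|a|,|h|\}. \tag{3}$$

We reduce from MULTICOLORED INDEPENDENT SET. The input is a graph $H$ on $\{1,\dots,m\}$ whose vertices are partitioned into $k$ classes $V_i=\{t_{i-1}+1,\dots,t_i\}$, where $0=t_0<\dots<t_k=m$. The task is to find an independent set with one vertex from each class. This problem is W[1]-hard in $k$, and under the Exponential Time Hypothesis (ETH) it has no $g(k)\,m^{o(k)}$-time algorithm for any computable function $g$ [6].

**Theorem 4.1.** *$\mathsf{STICK}^{\mathsf{fix}}_{\mathsf{AB}}$ is W[1]-hard in the number $k$ of isolated vertices, even for polynomially bounded integer lengths. Under ETH, it cannot be solved in $g(k)\,n^{o(k)}$ time for any computable function $g$.*

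*Proof.* Each vertex of $H$ will correspond to a gap between horizontal sticks. Each isolated stick needs one wide gap, and the gaps of adjacent vertices cannot both be wide.

*Horizontal sticks.* The order $\sigma_B$ consists of *blocks* $R_0,\dots,R_m$. Block $R_t$ contains, in this order:

* a stick $f_t$;
* a stick $q_{t,u}$ for each neighbor $u$ of $t$ (none if $t=0$);
* a stick $p_{t+1,u}$ for each neighbor $u$ of $t+1$ (none if $t=m$);
* a stick $e_t$.

For $1\le t\le m$, *gap $t$* is the interval from $x(e_{t-1})$ to $x(f_t)$. Let $N$ be the number of horizontal sticks. Put $\delta=4N$, $D=10\delta$, and $M=(m+1)D$.

*Ties.* A *tie* $(h,h',\gamma)$ stands for the inequality $x(h)-x(h')<\gamma$. We use the ties
$$(e_t,\ f_t,\ 5\delta)\quad\text{for }0\le t\le m,
\qquad
\bigl(q_{t,u},\ p_{u,t},\ (t-u+1)D-\tfrac52\delta\bigr)\quad\text{for all ordered pairs }(t,u)\text{ with }tu\in E(H).$$
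Every horizontal stick occurs in exactly one tie, and $|\gamma|\le M$ in each tie. Number the ties as $(h_j,h'_j,\gamma_j)$ for $j=1,\dots,r$. Set $|h_j|=4jM$ and $|h'_j|=4jM+\gamma_j$.

*Vertical sticks.* The order $\sigma_A$ is $g_0,c_1,g_1,\dots,c_k,g_k,a_0,a_1,\dots,a_r$.

* Each $g_i$ has length 1 and is adjacent only to $f_{t_i}$.
* Each $c_i$ has length $\lambda=8\delta-2$ and is isolated.
* Each $a_j$ has length $4(r+1)M$. The stick $a_0$ is adjacent to all horizontal sticks. For $j\ge1$, the stick $a_j$ is adjacent to $h'_j$ and to both sticks of every tie with a larger index.

The instance has polynomial size, and its isolated vertices are exactly $c_1,\dots,c_k$.

*From a representation to an independent set.* Since $a_0$ meets all horizontal sticks, each $a_j$ with $j\ge1$ lies to the right of their foot points. It meets $h'_j$ and misses $h_j$. By (3),
$$x(h_j)+|h_j|<x(a_j)\le x(h'_j)+|h'_j| .$$
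So all ties hold. In particular, each block spans less than $5\delta<\lambda$.

The stick $g_i$ meets $f_{t_i}$ but misses the next horizontal stick, so it lies between these two. Hence $c_i$ lies between two consecutive horizontal sticks, the first of which is between $f_{t_{i-1}}$ and $f_{t_i}$ in $\sigma_B$, inclusively. Since $c_i$ is isolated, (3) shows that these two sticks are more than $\lambda$ apart. Thus they do not belong to one block. So they bound a gap $t\in V_i$ of width greater than $\lambda$. Select this vertex $t$.

Suppose that two selected vertices $t$ and $u$ are adjacent. The order $\sigma_B$ and the ties give
$$x(f_t)-x(e_{u-1})<x(q_{t,u})-x(p_{u,t})<(t-u+1)D-\tfrac52\delta ,$$
and the same holds with $t$ and $u$ exchanged. Adding the two inequalities shows that gaps $t$ and $u$ have total width less than $2D-5\delta=15\delta<2\lambda$. This is a contradiction.

*From an independent set to a representation.* Let $s_t=1$ if $t$ is in the given independent set, and let $s_t=0$ otherwise, including for $t=0$ and $t=m+1$. Set
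$$x(f_t)=tD+\delta s_t,\qquad x(e_t)=tD+4\delta-\delta s_{t+1}.$$
In block $R_t$, place the sticks $q_{t,u}$ directly after $f_t$ and the sticks $p_{t+1,u}$ directly before $e_t$, at unit distances. All these foot points lie in $[0,M]$ and respect $\sigma_B$. Gap $t$ has width $6\delta+2\delta s_t$.

The ties within blocks clearly hold. For an edge $tu$, we have $s_t+s_u\le1$, and hence
$$x(q_{t,u})-x(p_{u,t})<(t-u+1)D-4\delta+\delta(s_t+s_u)+2N\le(t-u+1)D-\tfrac52\delta .$$
So all ties hold.

Place $g_i$ at $x(f_{t_i})+\frac12$, where it meets only $f_{t_i}$. Place $c_i$ at $x(f_t)-1$ for the selected vertex $t\in V_i$. The preceding horizontal stick is at distance $8\delta-1>\lambda$, so $c_i$ meets nothing. Place $a_0$ at $2M$, and place $a_j$ at $x(h'_j)+|h'_j|$ for $j\ge1$.

The right endpoints of the two sticks of tie $j$ have x-coordinates in $[(4j-1)M,(4j+2)M]$, and $h_j$ ends strictly before $h'_j$. Therefore the sticks $a_0,\dots,a_r$ have exactly the prescribed neighbors, and $\sigma_A$ is respected. ∎

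Hence, under ETH, the exponent of the $n^{k+O(1)}$-time algorithm from [5] is optimal up to a constant factor.

## 5 Open Problems

Theorem 3.1 bounds the number of different lengths, but our proof does not show that these lengths are far apart. Is there a constant $\rho$ such that every planar graph has a segment representation with all lengths in $[1,\rho]$? We do not even know whether every $\rho>1$ suffices.

Our obstruction needs triangles that form a sphere. Is every bipartite, or every triangle-free, planar graph a unit segment graph? What is the largest length count of a planar 3-tree? How hard is it to decide whether a planar graph is a unit segment graph?

Finally, the largest length count of an $n$-vertex planar graph lies between $n/24$ and $n$. It would be interesting to determine the correct constant.
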